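\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CE}{\mathbb{CE}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PT}{\mathbb{PT}}
\newcommand{\MT}{\mathbb{MT}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Tg}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{A Short Proof of the Kerr Theorems\\ for Null Foliations in Odd Dimensions}
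\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taghavi-Chabert proved three Kerr theorems for the complex quadric of dimension $2m+1$. They describe foliations by totally null $m$-planes through complex submanifolds of twistor space or of mini-twistor space. We give a short proof of all three that uses neither spinors nor jets. Two of them follow from a single application of the inverse function theorem. The remaining one, which detects the integrability of the orthogonal complement, comes down to the fact that a linear map is determined by its values on an open set. On convex domains the three correspondences are bijections.

\medskip
\noindent\emph{Mathematics Subject Classification:} 32L25; 53C28; 53C12.
\end{abstract}

\section{Introduction}

A smooth complex quadric $\Q^n$ of dimension $n=2m+1\geq3$ contains projective spaces of dimension $m$, called \emph{$\gamma$-planes}. They are the points of its \emph{twistor space} $\PT$, a complex manifold that carries a canonical distribution $\D$ of rank $m+1$. The $\gamma$-planes through a point $x$ form a submanifold $\hat x$ of $\PT$. Let $N$ be a holomorphic totally null distribution of rank $m$ on an open subset of $\Q^n$. The main results of Taghavi-Chabert \cite[Theorems 3.5, 3.6 and 3.8]{TC17} are the following local correspondences:
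\begin{itemize}\itemsep=0pt
\item totally geodetic distributions $N$ correspond to $(m+1)$-dimensional complex submanifolds of $\PT$ transverse to the $\hat x$ -- Theorem~\ref{thm-I};
\item those $N$ for which both $N$ and $N^\perp$ are integrable correspond to those submanifolds that are, in addition, foliated by curves tangent to $\D$ -- Theorem~\ref{thm-II};
\item in complex Euclidean space $\CE^n\subset\Q^n$, those $N$ for which $N^\perp$ is totally geodetic correspond to transverse $m$-dimensional complex submanifolds of \emph{mini-twistor space} $\MT$ -- Theorem~\ref{thm-III}.
\end{itemize}
They extend to odd dimensions the Kerr theorem, in the form given by Penrose \cite{Penrose} in dimension four and by Hughston and Mason \cite{HM} in all even dimensions.

The proofs in \cite{TC17} parametrise $\PT$ by pure spinors, write each condition on $N$ as a system of partial differential equations in the resulting coordinates, and compare Pfaffian systems on a first jet space. We know of no other proof of the three results for general $m$. The purpose of this article is to replace these computations by two elementary observations.

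The first is that a foliation by affine planes is determined locally by the directions of its leaves along one transversal, and these directions can be prescribed freely. The graph of this field of directions \emph{is} the required submanifold (Proposition~\ref{prop-planes}). This gives the first and third results at once.

The second is that a tangent vector to $\PT$ at a $\gamma$-plane $\Pp Z$ is a \emph{linear} map on $Z$. Its value at a point tells us whether the plane moves orthogonally to itself at that point, and it belongs to $\D$ when this happens at every point. By linearity it is enough to test an open piece of the plane, such as a leaf (Lemma~\ref{lem-D}). This gives the second result.

Apart from linear algebra, we use only the inverse function theorem, the identity theorem, the Frobenius theorem and Koszul's formula. No result of \cite{TC17} is assumed. The argument also identifies a class of domains, including all convex ones, on which the correspondences are bijections with no shrinking.

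Several of the ideas have earlier sources.
\begin{enumerate}\itemsep=0pt
\item[1)] Regarding the leaf space as a submanifold of twistor space is the principle behind \cite{Penrose,HM}, and it appears in the informal explanations that precede the proofs in \cite{TC17}. The explanation given there for the second result goes through eigenspinors and the normal bundle of $\hat x$, which we do not need.
\item[2)] Writing a fibration by affine planes as a graph over a transversal is the method of characteristics. It is used for real skew fibrations by Ovsienko and Tabachnikov \cite{OT} and by Harrison \cite{Harrison}. Baird and Eastwood \cite{BE} use a similar graph for conformal foliations of $\mathbb{R}^3$.
\item[3)] For $m=1$, the complement $N^\perp$ of a null geodesic foliation is always integrable, and its leaves correspond to the curves that the contact distribution cuts on the twistor surface. See Baird and Pantilie \cite[Section~2]{BP}, who credit LeBrun \cite{LeBrun}. This is the closest precedent for our proof of Theorem~\ref{thm-II}. For $m>1$ integrability is no longer automatic, and Lemma~\ref{lem-D} supplies both implications. The lemma is also analogous to the known relation between null hypersurfaces and Legendrian families of light rays, for which see \cite{Chernov}.
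\end{enumerate}

Section~\ref{sec-twistor} sets up the geometry and proves the statement on families of planes. The three theorems are proved in Section~\ref{sec-null}, where we also recover the even-dimensional one. Section~\ref{sec-examples} contains two examples. Appendix~\ref{app} checks that our definition of $\D$ agrees with those of \cite{TC17}.

\section{Twistor geometry}\label{sec-twistor}

All manifolds, maps and distributions are holomorphic. Submanifolds are embedded unless we say otherwise. Except in Section~\ref{sec-even}, $n=2m+1\geq 3$.

\subsection{Smooth quadric hypersurface}

Let $\V$ be a complex vector space of dimension $n+2$ with a non-degenerate symmetric bilinear form $h$. The quadric $\Q^n\subset\Pp\V$ is the set of null lines in $\V$. Choose null vectors $e_0$, $e_\infty$ with $h(e_0,e_\infty)=1$, and let $\CE^n$ be their orthogonal complement, with the metric $g$ induced by $h$. For $x,v\in\CE^n$ put
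\begin{equation}\label{eq-iota}
\iota(x)=e_0+x-\tfrac12 g(x,x)\,e_\infty,\qquad\text{so that}\qquad \dd\iota_x(v)=v-g(x,v)\,e_\infty .
\end{equation}
The map $x\mapsto[\iota(x)]$ identifies $\CE^n$ with the open subset $\Q^n\setminus\Pp(e_\infty^\perp)$. We call it a \emph{Euclidean chart}. Every point of $\Q^n$ is the origin of such a chart, and the flat metrics $g$ represent the conformal structure of $\Q^n$. From \eqref{eq-iota},
\begin{equation}\label{eq-split}
\iota(x)^\perp=\langle\iota(x)\rangle\oplus\dd\iota_x(\CE^n),\qquad h\big(\dd\iota_x(v),\dd\iota_x(v')\big)=g(v,v').
\end{equation}

\subsection{Twistor space}

The \emph{twistor space} $\PT$ is the set of totally null subspaces $Z\subset\V$ of dimension $m+1$. By Witt's theorem it is an orbit of the orthogonal group in a Grassmannian, and hence a complex manifold. The projective space $\check Z=\Pp Z\subset\Q^n$ is called a \emph{$\gamma$-plane}. For $x\in\Q^n$ and $\U\subset\Q^n$ we write
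\[
\hat x=\{Z\in\PT : x\in\check Z\},\qquad \widehat\U=\bigcup_{x\in\U}\hat x .
\]

Suppose that $\check Z$ contains a point $x$ of a Euclidean chart. By \eqref{eq-split},
\begin{equation}\label{eq-Z}
Z=\langle\iota(x)\rangle\oplus\dd\iota_x(N),\qquad Z^\perp=\langle\iota(x)\rangle\oplus\dd\iota_x(N^\perp)
\end{equation}
for a unique totally null $m$-dimensional subspace $N\subset\CE^n$, and every such $N$ occurs. Since $\iota(x+v)=\iota(x)+\dd\iota_x(v)$ for $v\in N$, we have $\check Z\cap\CE^n=x+N$. The $\gamma$-planes that meet the chart are therefore its totally null affine $m$-planes. This identification is holomorphic in both directions: one is given by \eqref{eq-Z}, and the other by projecting $Z$ along $e_\infty$.

As on any Grassmannian, a vector $w\in\Tg_Z\PT$ is a linear map $Z\to\V/Z$. If $w$ is the velocity at $s=0$ of a curve $Z(s)$, and $z(s)\in Z(s)$, then
\begin{equation}\label{eq-tangent}
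w\big(z(0)\big)=\dot z(0)+Z .
\end{equation}

\begin{Definition}\label{def-D}
The \emph{canonical distribution} of $\PT$ is given by
\[
\D_Z=\{w\in\Tg_Z\PT : w(Z)\subset Z^\perp/Z\}.
\]
\end{Definition}

\subsection[Co-gamma-planes and mini-twistor space]{Co-$\gamma$-planes and mini-twistor space}

Fix one Euclidean chart $\CE^n$. A \emph{co-$\gamma$-plane} is an affine subspace $x+N^\perp$, where $N$ is totally null of dimension $m$. The \emph{mini-twistor space} $\MT$ is the set of co-$\gamma$-planes. It is an orbit of the complex Euclidean group in the Grassmannian of affine $(m+1)$-planes, and so it too is a complex manifold. We write $\underline{\hat x}\subset\MT$ for the set of co-$\gamma$-planes through $x$, and $\underline{\widehat\U}$ for the union of the $\underline{\hat x}$ with $x\in\U$.

\subsection{Families of planes}\label{sec-planes}

We treat the two spaces together. Let $(\M,\T,k)$ stand for either $(\Q^n,\PT,m)$ or $(\CE^n,\MT,m+1)$. A \emph{plane} is an element of $\T$, viewed as a $k$-dimensional submanifold of $\M$. In this section we omit the underlines in the second case.

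Let $P_0$ be a plane through a point $x_0$. Take $x_0$ as the origin of $\CE^n$, by a choice of chart in the first case and by a translation in the second. Then $K=P_0\cap\CE^n$ is a vector subspace. Choose a complement $S$ of $K$, so that $\dim S=n-k$. The planes that meet $S$ transversely in $\CE^n$ are
\begin{equation}\label{eq-chart}
P(b,A)=\{b+At+t : t\in K\},\qquad b\in S,\quad A\in B .
\end{equation}
Here $B\subset\Hom(K,S)$ consists of the maps whose graph is totally null, respectively has totally null orthogonal complement. It is a manifold, being an open subset of an orbit of the orthogonal group in a Grassmannian. Thus $P_0$ has a neighbourhood $S\times B$ in $\T$ in which
\[
P_0=(0,0),\qquad \hat x_0=\{0\}\times B .
\]

\begin{Definition}
Let $\U\subset\M$ be open.
\begin{itemize}\itemsep=0pt
\item $\U$ is \emph{admissible} for $\T$ if its intersection with each plane is connected or empty.
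\item A \emph{foliation of $\U$ by planes} is a foliation whose leaves are open subsets of planes. Its \emph{leaf map} $f\colon\U\to\T$ sends $x$ to the plane containing the leaf through $x$.
\item A submanifold $\W\subset\widehat\U$ of dimension $n-k$ is \emph{transverse over $\U$} if, for each $x\in\U$, it meets $\hat x$ in exactly one point, and does so transversely.
\end{itemize}
\end{Definition}

Convex open subsets of a Euclidean chart, in particular balls for a Hermitian norm, are admissible. Hence every point has arbitrarily small admissible neighbourhoods. The leaf map is holomorphic, since $f(x)$ is the translate to $x$ of the tangent space of the leaf at $x$.

\begin{Proposition}\label{prop-planes}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$1.$] Let $f$ be the leaf map of a foliation by planes of an admissible set $\U$. Then $\W=f(\U)$ is a submanifold transverse over $\U$, and $f\colon\U\to\W$ is a submersion whose fibres are the leaves.
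\item[$2.$] Let $\W\subset\T$ be a submanifold of dimension $n-k$ that meets $\hat x_0$ transversely at $P_0$. Then some ball about $x_0$ has a foliation by planes whose leaf map sends $x_0$ to $P_0$ and has an open subset of $\W$ as its image.
\item[$3.$] For admissible $\U$, part $1$ gives a bijection from the foliations of $\U$ by planes to the submanifolds transverse over $\U$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Let $P\in\W$. The map $f$ equals $P$ on a leaf, which is an open subset of the connected manifold $P\cap\U$. By the identity theorem it equals $P$ on all of $P\cap\U$. So for $P\in\W$ and $x\in\U$,
\begin{equation}\label{eq-incidence}
x\in P\quad\Longleftrightarrow\quad f(x)=P .
\end{equation}
Hence $\W\cap\hat x=\{f(x)\}$, and the fibres of $f$ are the connected sets $P\cap\U$, that is, the leaves.

Now take any $x_0\in\U$ and use \eqref{eq-chart} with $P_0=f(x_0)$. For $b$ in a small neighbourhood $\Omega$ of $0$ in $S$, the plane $f(b)$ is close to $P_0$ and contains $b$. So $f(b)=P(b,\phi(b))$ for a holomorphic map $\phi\colon\Omega\to B$. As $P(b,A)$ always contains $b$, \eqref{eq-incidence} shows that $\W\cap(\Omega\times B)$ is exactly the graph of $\phi$. This graph is a submanifold of dimension $n-k$ transverse to $\{0\}\times B=\hat x_0$. Since $f$ maps $\Omega$ biholomorphically onto it, $f\colon\U\to\W$ is a submersion at $x_0$.

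2. By transversality, $\W$ is near $P_0$ the graph of a map $b\mapsto\phi(b)\in B$ with $\phi(0)=0$. The map
\[
(b,t)\mapsto b+\phi(b)t+t
\]
has the identity of $S\oplus K$ as its differential at the origin, so it is biholomorphic there. It carries each slice $b=\mathrm{const}$ into the plane $P(b,\phi(b))$. The images of the slices thus foliate a ball about $x_0$. In the coordinates $(b,t)$ the leaf map is $(b,t)\mapsto(b,\phi(b))$, whose image is open in $\W$.

3. The formula $\W\cap\hat x=\{f(x)\}$ recovers the foliation from $\W$. If $\W$ is any submanifold transverse over $\U$, define $f$ by this formula. By part~2, $f$ is near each point the leaf map of a foliation by planes. These local foliations agree on overlaps, because $f$ determines them. Finally, $f(\U)=\W$ because $\W\subset\widehat\U$.
\end{proof}

\section{Null foliations}\label{sec-null}

\subsection{Odd dimensions}

We use the terminology of \cite{TC17}. Here $\nabla$ is the Levi-Civita connection of a Euclidean chart.

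\begin{Definition}
An \emph{almost null structure} is a totally null distribution $N$ of rank $m$ on an open subset of $\Q^n$. It is a \emph{null structure} if it is integrable. A distribution is \emph{totally geodetic} if $\nabla_XY$ is a section of it whenever $X$ and $Y$ are. We call $N$ \emph{co-integrable} if $N^\perp$ is integrable, and \emph{totally co-geodetic} if $N^\perp$ is totally geodetic.
\end{Definition}

A conformal rescaling adds $\Upsilon(X)Y+\Upsilon(Y)X-g(X,Y)\Upsilon^\sharp$ to $\nabla_XY$, for some $1$-form $\Upsilon$. For sections $X$, $Y$ of $N$ this lies in $N$. So whether $N$ is totally geodetic does not depend on the chart. The totally co-geodetic condition refers to a fixed chart.

Part 2 of the next lemma is known \cite{TC13}. We include its short proof.

\begin{Lemma}\label{lem-geod}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$1.$] A distribution on an open subset of $\CE^n$ is totally geodetic if and only if it is tangent to a foliation by open subsets of affine subspaces.
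\item[$2.$] An integrable and co-integrable almost null structure is totally geodetic.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. A totally geodetic distribution is integrable, since $[X,Y]=\nabla_XY-\nabla_YX$. It is parallel along each leaf, so it is a constant subspace of $\CE^n$ there, and the leaf is open in a translate of that subspace. The converse is clear.

2. Let $X$, $Y$ be sections of $N$, and $T$ a section of $N^\perp$. These fields are pairwise orthogonal, so Koszul's formula reads
\[
2g(\nabla_XY,T)=g([X,Y],T)-g([X,T],Y)-g([Y,T],X).
\]
All three terms vanish, because $[X,Y]$ lies in $N$, while $[X,T]$ and $[Y,T]$ lie in $N^\perp$. Hence $\nabla_XY$ lies in $(N^\perp)^\perp=N$.
\end{proof}

\subsubsection{Totally geodetic null structures}

Given a totally geodetic null structure $N$ on $\U$, let $f(x)\in\PT$ be the $\gamma$-plane through $x$ tangent to $N_x$, and put $\W_N=f(\U)$.

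\begin{Theorem}\label{thm-I}
Let $\U\subset\Q^{2m+1}$ be admissible for $\PT$. Then $N\mapsto\W_N$ is a bijection from the totally geodetic null structures on $\U$ to the $(m+1)$-dimensional complex submanifolds of $\widehat\U$ that meet each $\hat x$, $x\in\U$, transversely in a single point.

Moreover, any $(m+1)$-dimensional complex submanifold of $\PT$ that meets some $\hat x_0$ transversely at $Z$ coincides near $Z$ with $\W_N$, for a totally geodetic null structure $N$ on a ball about $x_0$.
\end{Theorem}

\begin{proof}
By part 1 of Lemma~\ref{lem-geod}, the totally geodetic null structures are the tangent distributions of the foliations by $\gamma$-planes. Apply Proposition~\ref{prop-planes} with $\T=\PT$ and $n-k=m+1$.
\end{proof}

\subsubsection{Co-integrable null structures}

Let $N$ be a totally geodetic null structure on an admissible set $\U$, and write $\W=\W_N$. The submersion $f\colon\U\to\W$ has $\ker\dd f=N$. A curve in $\W$ therefore sweeps out an $(m+1)$-dimensional submanifold of $\U$. The following lemma says that this submanifold is tangent to $N^\perp$ exactly when the curve is tangent to $\D$.

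\begin{Lemma}\label{lem-D}
Let $Z\in\W$ and $w\in\Tg_Z\W$. Then $w\in\D_Z$ if and only if, at every $x\in\check Z\cap\U$, every vector $v$ with $\dd f_x(v)=w$ lies in $N_x^\perp$.
\end{Lemma}

\begin{proof}
Let $x\in\check Z\cap\U$. Vectors $v$ with $\dd f_x(v)=w$ exist, because $f(x)=Z$ and $f$ is a submersion. Choose one, and work in a Euclidean chart containing $x$. Differentiating the relation $\iota(y)\in f(y)$ at $y=x$ in the direction $v$ gives, by \eqref{eq-tangent},
\[
w\big(\iota(x)\big)=\dd\iota_x(v)+Z .
\]
By \eqref{eq-Z}, $\dd\iota_x(v)\in Z^\perp$ if and only if $v\in N_x^\perp$. So $v\in N_x^\perp$ if and only if $w$ maps the line $x\subset Z$ into $Z^\perp/Z$. The lines $x\in\check Z\cap\U$ form a non-empty open subset of $\Pp Z$, so they span $Z$. As $w$ is linear, it maps all of them into $Z^\perp/Z$ if and only if $w\in\D_Z$.
\end{proof}

\begin{Theorem}\label{thm-II}
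Let $\U\subset\Q^{2m+1}$ be admissible for $\PT$. The bijection of Theorem~\ref{thm-I} restricts to a bijection from the integrable and co-integrable almost null structures on $\U$ to those submanifolds that are foliated by holomorphic curves tangent to $\D$. In the last statement of Theorem~\ref{thm-I}, if the given submanifold has such a foliation, then $N$ is co-integrable.
\end{Theorem}

\begin{proof}
By part 2 of Lemma~\ref{lem-geod}, it suffices to show that a totally geodetic null structure $N$ on an admissible set is co-integrable if and only if $\W=\W_N$ has such a foliation. For any line field $L$ on $\W$, the distributions $\dd f^{-1}(L)$ and $N^\perp$ both have rank $m+1$. So Lemma~\ref{lem-D} gives
\begin{equation}\label{eq-L}
L\subset\D\quad\Longleftrightarrow\quad\dd f^{-1}(L)=N^\perp .
\end{equation}

Suppose that $\W$ is foliated by curves tangent to $\D$, and let $L$ be their tangent line field. By \eqref{eq-L}, $N^\perp$ is tangent to the pullback of this foliation by the submersion $f$. Hence it is integrable.

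Suppose that $N^\perp$ is integrable. Locally $N^\perp=\ker\dd\psi$ for a submersion $\psi$ to $\C^m$. Since $\ker\dd f=N\subset N^\perp$, we can write locally $\psi=\chi\circ f$, and then $\dd f_x(N_x^\perp)=\ker\dd\chi_{f(x)}$. This line is thus locally constant along the fibres of $f$. The fibres are connected, so we obtain a holomorphic line field $L$ on $\W$ with $\dd f^{-1}(L)=N^\perp$. By \eqref{eq-L}, its integral curves are tangent to $\D$.
\end{proof}

\begin{Remark}\label{rem-line}
By Lemma~\ref{lem-D}, $\Tg_Z\W\cap\D_Z$ is contained in the line $\dd f_x(N_x^\perp)$ for any $x\in\check Z\cap\U$. So the foliation by curves is unique, and it exists if and only if $\Tg_Z\W\cap\D_Z\neq0$ for all $Z\in\W$. For $m=1$ this always holds, as two $2$-planes in a $3$-dimensional space meet non-trivially.
\end{Remark}

\subsubsection{Totally co-geodetic null structures}

Here we apply Proposition~\ref{prop-planes} to $N^\perp$ in place of $N$. For a totally co-geodetic null structure $N$ on $\U\subset\CE^n$, put $\underline\W_N=\{x+N_x^\perp : x\in\U\}\subset\MT$.

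\begin{Theorem}\label{thm-III}
Let $\U\subset\CE^{2m+1}$ be admissible for $\MT$. Then $N\mapsto\underline\W_N$ is a bijection from the totally co-geodetic null structures on $\U$ to the $m$-dimensional complex submanifolds of $\underline{\widehat\U}$ that meet each $\underline{\hat x}$, $x\in\U$, transversely in a single point.

Moreover, any $m$-dimensional complex submanifold of $\MT$ that meets some $\underline{\hat x}_0$ transversely at $P$ coincides near $P$ with $\underline\W_N$, for a totally co-geodetic null structure $N$ on a ball about $x_0$.
\end{Theorem}

\begin{proof}
By part 1 of Lemma~\ref{lem-geod}, $N\mapsto N^\perp$ identifies the totally co-geodetic almost null structures with the foliations by co-$\gamma$-planes. Each such $N$ is a null structure: along a leaf of $N^\perp$, the subspace $N^\perp$ is constant, hence so is $N$, and therefore $N$ is totally geodetic and integrable. Apply Proposition~\ref{prop-planes} with $\T=\MT$ and $n-k=m$.
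\end{proof}

\begin{Remark}\label{rem-general}
Any open set $\U$ is covered by balls, so Theorems~\ref{thm-I}, \ref{thm-II} and~\ref{thm-III} contain the local statements of \cite{TC17}, in both directions. The local pieces can also be assembled over all of $\U$. Let $f$ be the leaf map, and let $\U'\subset\U$ be a ball containing $x$. The germ of $f(\U')$ at $f(x)$ does not depend on $\U'$, because $f\colon\U'\to f(\U')$ is open. These germs form a complex manifold, with the sets $f(\U')$ as an open cover, which is Hausdorff by the identity theorem. It is immersed in $\widehat\U$, and the sheet attached to $x$ is transverse to $\hat x$ (with underlines in the case of $\MT$). In the co-integrable case the foliations by curves fit together, by Remark~\ref{rem-line}. Section~\ref{sec-cross} shows that for general $\U$ the image need not be an embedded submanifold.
\end{Remark}

\subsection{Even dimensions}\label{sec-even}

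Let $n=2m\geq4$. The $m$-dimensional projective spaces in $\Q^{2m}$ fall into two connected families. Let $\PT$ be one of them, and call its members \emph{$\alpha$-planes}. An almost null structure is \emph{self-dual} if it is tangent to an $\alpha$-plane at each point.

\begin{Theorem}[\cite{HM}]
Let $\U\subset\Q^{2m}$ be open, with connected or empty intersection with each $\alpha$-plane. Then the self-dual null structures on $\U$ are in bijection with the $m$-dimensional complex submanifolds of $\widehat\U$ that meet each $\hat x$, $x\in\U$, transversely in a single point.
\end{Theorem}

\begin{proof}
Now $N^\perp=N$. The proof of Lemma~\ref{lem-geod} shows that the self-dual null structures are the tangent distributions of the foliations by $\alpha$-planes. Section~\ref{sec-planes} applies unchanged with $k=m$, and with the special orthogonal group in place of the orthogonal group.
\end{proof}

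\section{Examples}\label{sec-examples}

\subsection{The Robinson congruence}

We recover without spinors the co-integrable null structures of \cite[Section~4.1]{TC17}. Fix $\Xi\in\PT$ and let $\U=\Q^{2m+1}\setminus\check\Xi$. This set is admissible, since the complement of a linear subspace in a complex projective space is connected or empty. For $x\in\U$, the null line $x$ is not orthogonal to the maximal totally null subspace $\Xi$. So $H_x=\Xi\cap x^\perp$ is a hyperplane of $\Xi$, and
\[
f(x)=x\oplus H_x
\]
is a point of $\hat x$. If $y\in\U$ lies on the $\gamma$-plane $f(x)$, then $H_y=H_x$ and $f(y)=f(x)$. Thus $f$ is the leaf map of a totally geodetic null structure $N$, and $\W_N=\{Z\in\PT:\dim(Z\cap\Xi)=m\}$.

Let $Z\in\W_N$ and $H=Z\cap\Xi$. The twistors containing $H$ form a conic in $\Pp(H^\perp/H)$, which lies in $\W_N$ except for the point $\Xi$. Parametrise it near $Z$ as $H\oplus\langle z(s)\rangle$. Its velocity annihilates $H$, and differentiating $h(z,H)=0$ and $h(z,z)=0$ gives $\dot z(0)\in Z^\perp$. The conic is therefore tangent to $\D$. By Theorem~\ref{thm-II} and Remark~\ref{rem-line}, $N$ is co-integrable.

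\subsection{Crossing sheets}\label{sec-cross}

Take distinct points $x_1$, $x_2$ on a $\gamma$-plane $\check Z$. Choose $(m+1)$-dimensional submanifolds $\W_1$, $\W_2$ through $Z$, with different tangent spaces there, such that $\W_i$ is transverse to $\hat x_i$ at $Z$. By Theorem~\ref{thm-I} they define totally geodetic null structures on disjoint balls $\U_1\ni x_1$ and $\U_2\ni x_2$. For the resulting null structure on $\U_1\cup\U_2$, the image of the leaf map contains the germs at $Z$ of both $\W_1$ and $\W_2$. It is therefore not contained in any embedded submanifold of dimension $m+1$. So some restriction on $\U$ is needed in Theorem~\ref{thm-I}.

\appendix
\section{A coordinate chart on twistor space}\label{app}

This appendix only compares definitions. Fix $\Xi\in\PT$ and write $\V=\Xi\oplus\langle u\rangle\oplus\Xi'$, where $\Xi'$ is totally null and $u$ is a unit vector orthogonal to $\Xi$ and $\Xi'$. Then $\Xi^\perp=\Xi\oplus\langle u\rangle$, and $h$ identifies $\Xi'$ with $\Xi^*$. A subspace near $\Xi$ has the form $\{z+\lambda(z)u+Cz : z\in\Xi\}$, with $\lambda\in\Xi^*$ and $C\colon\Xi\to\Xi'$. It is totally null if and only if
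\[
h(Cz,z')=\omega(z,z')-\tfrac12\lambda(z)\lambda(z')
\]
for a skew-symmetric form $\omega$ on $\Xi$. So $(\lambda,\omega)$ are coordinates on $\PT$, which has dimension $\frac12(m+1)(m+2)$. The tangent vector $(\dot\lambda,\dot\omega)$ at $\Xi$ is the map $z\mapsto\dot\lambda(z)u+\dot\omega(z,\cdot)$. Hence $\D_\Xi=\{\dot\omega=0\}$, and $\D$ has rank $m+1$.

The canonical distribution is described in two ways in \cite[Section~2.2]{TC17}. One uses the filtration $\mathfrak{r}^{i}$ of $\mathfrak{so}(\V)$ obtained by giving $\Xi$, $\langle u\rangle$ and $\Xi'$ the degrees $1$, $0$ and $-1$, and takes the subspace $\mathfrak{r}^{-1}/\mathfrak{r}^0$ of $\Tg_\Xi\PT=\mathfrak{so}(\V)/\mathfrak{r}^0$. An element lies in $\mathfrak{r}^{-1}$ exactly when it has no component $\Xi\to\Xi'$, that is, when it maps $\Xi$ into $\Xi^\perp$. This is Definition~\ref{def-D}.

The other takes the tangent space at $\Xi$ to the locus of $Z\in\PT$ for which the $\wedge^j\V$-valued pairings of the pure spinors of $Z$ and $\Xi$ vanish for all $j<m$. By Cartan's criterion \cite{Cartan}, these pairings vanish if and only if $\dim(Z\cap\Xi)\geq m$. In our chart $Z\cap\Xi=\ker\lambda\cap\ker\omega$, and a non-zero skew-symmetric form has rank at least two. The locus is therefore $\{\omega=0\}$, and its tangent space is again $\D_\Xi$.

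\end{document}
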